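\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aw}{\mathcal{A}_w}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
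\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Colored hook formulas and the volume of the $g$-vector fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak{g}$ be a symmetrizable Kac-Moody algebra and $w$ an element of its Weyl group. Every seed of the unipotent coordinate ring $\Aw$ has a Newton-Okounkov simplex. For $\mathfrak g$ of type $ADE$ and $\Aw$ of finite cluster type, Casbi deduced from these simplices a colored hook formula indexed by the seeds. We prove that, for arbitrary $\mathfrak g$ and $w$, this formula holds if and only if the cluster type of $\Aw$ is tame. The main step is to show that the $g$-vector fan of a skew-symmetrizable matrix has full Lebesgue measure if and only if the matrix is tame and admits a reddening sequence. We also prove the conjecture of Plamondon and Yurikusa on the $g$-vector fans of types $X_6$ and $X_7$.
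\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is generated by cluster variables. These are grouped into seeds, which are related by mutations governed by a skew-symmetrizable integer matrix $B$. The matrices with finitely many seeds belong to a much larger class. We call $B$ \emph{tame} if $|b_{ij}b_{ji}|\leq 4$ for all entries of all matrices mutation-equivalent to $B$, and \emph{wild} otherwise. For connected matrices of size at least three, tameness means finite mutation type. Such matrices were classified by Felikson, Shapiro and Tumarkin \cite{FeST1,FeST2}.

Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra, and let $w$ be a Weyl group element of length $N$ with inversion set $\Phi_+^w$. The specialization $\Aw$ at $q=1$ of the quantum coordinate ring $\mathcal A_q(\mathfrak n(w))$ is a cluster algebra \cite{GLS,GY}. For symmetric $\mathfrak g$ it is categorified by a category $\mathcal C_w$ of modules over quiver Hecke algebras \cite{KKKO}. When $\mathfrak g$ is of type $ADE$, Casbi \cite{Ca} used this categorification to construct a Newton-Okounkov simplex $\Delta(\Aw)$, together with a smaller simplex $\Delta_\s$ for every seed $\s$. Write $\beta_1^\s,\ldots,\beta_N^\s$ for the weights of the cluster variables of $\s$, viewed as linear forms in the simple roots $\alpha_i$. Assuming that \emph{there are finitely many seeds}, he proved \cite[Theorem 6.3]{Ca} that
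\begin{equation}\label{hook}
\prod_{\beta\in\Phi_+^w}\frac1\beta=\sum_{\s}\ \prod_{j=1}^N\frac{1}{\beta_j^\s}.
\end{equation}
The left-hand side is that of Nakada's colored hook formula \cite{Na}. What happens to the sum when there are infinitely many seeds was left open in \cite[Remark 6.7]{Ca}. Our main result gives the exact range of validity of \eqref{hook}.

\begin{thm*}[cf. Theorem~\ref{thmhook}]
Let $\mathfrak g$ be any symmetrizable Kac-Moody algebra and $w$ any element of its Weyl group. The series in \eqref{hook} converges absolutely when the $\alpha_i$ have positive real parts, and the following are equivalent:
\begin{enumerate}[\rm(a)]
\item the exchange matrix of $\Aw$ is tame;
\item Equation \eqref{hook} holds on this whole domain;
\item Equation \eqref{hook} holds at one point with all $\alpha_i>0$;
\item the union of the simplices $\Delta_\s$ is dense in $\Delta(\Aw)$;
\item the number of cluster monomials of degree at most $d$ is asymptotic to $\dim(\Aw)_{\leq d}$.
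\end{enumerate}
\end{thm*}

For symmetric $\mathfrak g$, condition (e) says that almost all simple objects of $\mathcal C_w$ are cluster monomials. In the wild case we express the difference between the two sides of \eqref{hook} as an integral. We do not evaluate this integral in general, but Example~\ref{exrank2} shows that the sum over seeds can be irrational at integer points.

The theorem rests on a statement about the union $\F(B)\subset\R^n$ of the $g$-vector cones of $B$. This set is all of $\R^n$ exactly in finite type \cite{Re,HY,Y4}. In affine type, its complement lies in a hyperplane \cite{RS}. It is dense, or dense in a half-space, for surfaces and orbifolds \cite{Y1,Y3}, and it is not dense in wild type \cite{PY,Y2}. Plamondon and Yurikusa \cite{PY} proved density in types $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$. This settled the skew-symmetric case except for the classes $X_6$ and $X_7$, for which they made a conjecture; see also \cite{HY}. Density does not suffice for \eqref{hook}, which requires the complement of $\F(B)$ to have measure zero. The latter is the cluster analogue of the $\tau$-tilting tameness of \cite{BST}. For special biserial algebras the complement was described by Asai \cite{As2}. We prove the following.

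\begin{thm*}[cf. Theorem~\ref{thmfan} and Corollary~\ref{corX}]
For a skew-symmetrizable matrix $B$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $B$ is tame and admits a reddening sequence;
\item $\F(B)$ is dense;
\item the complement of $\F(B)$ has measure zero;
\item $\F(B)$ contains every vector whose coordinates are linearly independent over $\Q$.
\end{enumerate}
In particular $\F(B)$ is dense in type $X_6$. In type $X_7$, its closure is a half-space.
\end{thm*}

The proof is an induction on the size of $B$. Consider a limit of nonnegative combinations of compatible $g$-vectors. If one of the coefficients stays away from zero, then the limit lies in a convex cone attached to a single cluster variable, and we may delete a vertex. Otherwise the limit belongs to a set $\Lambda(B)$, which we show to be small using the classification of tame matrices. This dichotomy is modelled on Asai's neighborhoods of silting cones and on his purely non-rigid region \cite{As1,As2}.

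The paper is organized as follows. Section~\ref{reminders} collects the results we quote. Section~\ref{local} describes the fan near a $g$-vector, and Section~\ref{limit} bounds $\Lambda(B)$ in tame type. The second theorem is proved in Section~\ref{volume}. In Section~\ref{hooksection} we return to $\Aw$, prove the first theorem and give examples.

\section{Cluster algebras and unipotent coordinate rings}\label{reminders}

In this section we fix notation and state the known results on which the rest of the paper relies.

\subsection{Reminders on $g$-vectors}

Let $B$ be a skew-symmetrizable integer matrix indexed by $[n]=\{1,\ldots,n\}$. Let $\T$ be the $n$-regular tree with edges labeled by $[n]$, and let $B^t=(b^t_{ij})$, $t\in\T$, be the matrices obtained from $B=B^{t_0}$ by mutations. Put $[a]_+=\max(a,0)$. We denote by $\X(B)$ the set of families $\theta=(\theta^t)_{t\in\T}$ of vectors of $\R^n$ such that, whenever $s$ and $s'$ are joined by an edge labeled $k$,
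\begin{equation}\label{trop}
\theta^{s'}_k=-\theta^s_k,\qquad
\theta^{s'}_i=\theta^s_i+[b^s_{ik}]_+[\theta^s_k]_+-[-b^s_{ik}]_+[-\theta^s_k]_+\quad(i\neq k).
\end{equation}
The map $\theta\mapsto\theta^t$ is a bijection onto $\R^n$, called the \emph{chart} $t$. Changes of charts are piecewise linear homeomorphisms whose linear pieces belong to $GL_n(\Z)$. Thus $\X(B)$ has a topology and a Lebesgue measure. A point is \emph{generic} if its coordinates in one chart, hence in every chart, are linearly independent over $\Q$. Almost every point is generic. We set
$$C_t=\{\theta\mid\theta^t\geq0\},\qquad C_t^-=\{\theta\mid\theta^t\leq0\},\qquad \F(B)=\bigcup_t C_t.$$
The $C_t$ are the \emph{chambers}. Let $g_{i,t}$ be the point with $g_{i,t}^t=e_i$.

\begin{thm}[\cite{FZ4,DWZ,NZ,GHKK}]\label{known}
Let $s,t\in\T$, and consider the cluster variables $x_{i,t}$ with principal coefficients $y_1,\ldots,y_n$ at $s$.
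\begin{enumerate}[\rm(1)]
\item The $g$-vector of $x_{i,t}$ is $g^s_{i,t}$, and its $F$-polynomial has constant term $1$.
\item The vectors $g^s_{1,t},\ldots,g^s_{n,t}$ form a basis of $\Z^n$. They are sign-coherent: for each $k$, their $k$th coordinates are all $\geq0$ or all $\leq0$.
\item A cluster variable is determined by its $g$-vector, and the cones spanned by the $g$-vectors of the clusters are the maximal cones of a simplicial fan.
\end{enumerate}
\end{thm}

By (2), changes of charts are linear on each chamber. Hence in every chart $C_t$ is the cone spanned by the $g_{i,t}$, and each coordinate has constant sign on $C_t$. For the $\ell^1$-norm of any chart we obtain
\begin{equation}\label{norm}
\Big\|\sum_i a_ig_{i,t}\Big\|=\sum_i a_i\|g_{i,t}\|\qquad(a_i\geq0).
\end{equation}
The map $\theta\mapsto-\theta$ identifies $\X(B)$ with $\X(-B)$, so the cones $C_t^-$ have the same properties. The matrix $B$ \emph{admits a reddening sequence} if $C_{t_0}^-$ is a chamber. This is the $g$-vector form of the usual definition \cite{Mu,NZ}.

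We shall also use the Laurent phenomenon in the form of \cite[Proposition 11.2]{FZ2}: a cluster variable is a Laurent polynomial in any cluster, and \emph{no frozen variable occurs with a negative exponent}.

\subsection{Tame matrices}

The \emph{diagram} of $B$ has an edge $i\to j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$. We call $B$ connected if its diagram is. A tame matrix has a finite mutation class. The converse holds if $B$ is connected and $n\geq3$ \cite[Theorem 2.8]{FeST2}.

Let $\hat B$ be a skew-symmetric matrix whose index set is partitioned into nonempty subsets $E_1,\ldots,E_n$. It is an \emph{unfolding} of $B$ if the following holds, and keeps holding when one applies any sequence of mutations $\mu_k$ to $B$ and the corresponding products $\prod_{c\in E_k}\mu_c$ to $\hat B$: the entries of each block $E_i\times E_k$ are all $\geq0$ or all $\leq0$, and each row of this block has sum $b_{ik}$. In particular the diagonal blocks vanish. (Column sums are used in \cite{FeST2}. This amounts to replacing $B$ by $-B^T$, which has the same diagram.)

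\begin{thm}[{\cite{FeST1}, \cite[Theorem 6.1]{FeST2}}]\label{classif}
Let $B$ be connected, with finite mutation class and $n\geq3$.
\begin{enumerate}[\rm(1)]
\item If $B$ is skew-symmetric, then either it comes from a triangulated marked surface, or it has one of the types $E_m$, $\widetilde E_m$, $E_m^{(1,1)}$ $(m=6,7,8)$, $X_6$, $X_7$.
\item Some matrix with the same diagram as $B$ has an unfolding with finite mutation class.
\end{enumerate}
\end{thm}

By Mills' theorem \cite{Mi}, a connected skew-symmetric matrix with finite mutation class admits a reddening sequence, unless it has type $X_7$ or comes from a closed surface with one puncture.

\subsection{The algebras $\Aw$}\label{remindAw}

Let $(a_{ij})$ be the Cartan matrix of $\mathfrak g$. Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$ and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$, so that $\Phi_+^w=\{\beta_1,\ldots,\beta_N\}$. Let $k_+$ be the smallest $j>k$ with $i_j=i_k$, or $N+1$ if there is none. Set $J_{ex}=\{k\mid k_+\leq N\}$; the other indices are frozen. For $1\leq j\leq N$ and $k\in J_{ex}$, define
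\begin{equation}\label{matrix}
b_{jk}=\begin{cases}1&\text{if }j_+=k,\\-1&\text{if }j=k_+,\\ a_{i_ji_k}&\text{if }j<k<j_+<k_+,\\-a_{i_ji_k}&\text{if }k<j<k_+<j_+,\\0&\text{otherwise.}\end{cases}
\end{equation}
The \emph{exchange matrix of} $\Aw$ is $B_w=(b_{jk})_{j,k\in J_{ex}}$.

The complex algebra $\Aw$ is a polynomial ring in the dual PBW generators $z_1,\ldots,z_N$, where $z_k$ has weight $\beta_k$. The degree of a homogeneous element is the height of its weight. Order $\Z^N$ by declaring a nonzero vector positive when its last nonzero coordinate is positive. For $f\neq0$, let $\Psi(f)$ be the largest exponent of a monomial in the $z_k$ occurring in $f$. Then $\Psi$ is a valuation, which we extend to the fraction field. In the setting of \cite{Ca}, it is the valuation given by dominant words.

\begin{thm}[\cite{GLS,GY}]\label{thmAw}
The algebra $\Aw$ is the cluster algebra, with frozen variables not inverted, of a seed $(x_1,\ldots,x_N)$ with extended exchange matrix \eqref{matrix}. All cluster variables are homogeneous. There is another cluster $(x_1^\circ,\ldots,x_N^\circ)$ of $\Aw$ such that
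$$\Psi(x_k)=\sum_{j\leq k,\ i_j=i_k}e_j,\qquad\Psi(x_k^\circ)=\sum_{j\geq k,\ i_j=i_k}e_j.$$
\end{thm}

The symmetric case is in \cite{GLS}. The general case is the specialization at $q=1$ of the integral quantum cluster structure of \cite{GY}, where the $x_k$ and $x_k^\circ$ are interval prime elements. In the setting of \cite{Ca}, the formula for $\Psi(x_k)$ is \cite[Theorem 3.7]{Ca}. Throughout, seeds are counted up to relabeling, that is, we identify seeds having the same cluster.

\section{The $g$-vector fan near a cluster variable}\label{local}

In this section $B$ is an arbitrary skew-symmetrizable matrix. The lemmas of Section~\ref{projections} and Lemma~\ref{star}(1) are versions of results of Muller \cite{Mu} and Cao-Li \cite{CL}. We include short proofs based on sign-coherence.

\subsection{Chambers and projections}\label{projections}

\begin{lem}\label{equal}
\begin{enumerate}[\rm(1)]
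\item If two of the cones $C_t$, $C_t^-$ $(t\in\T)$ have a common interior point, then they are equal.
\item If $B$ admits a reddening sequence, then $\{C_t\}_{t\in\T}=\{C_t^-\}_{t\in\T}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a suitable chart the first cone is an orthant. The second cone meets the interior of this orthant and is sign-coherent, so it is contained in the orthant. We conclude by symmetry.

(2) Suppose $C_t=C_s^-$ and choose a facet of this cone. There is a neighbor $t'$ of $t$ such that $C_t\cup C_{t'}$ is a neighborhood of the relative interior of the facet. Likewise there is a neighbor $s'$ of $s$ such that $C_s^-\cup C_{s'}^-$ is one. Then $C_{t'}=C_{s'}^-$ by (1). As the facet varies, $t'$ and $s'$ run over all neighbors of $t$ and $s$. The claim follows since $\T$ is connected.
\end{proof}

Let $t\in\T$ and $J\subset[n]$. We write $B^t_J$ for the principal submatrix of $B^t$ indexed by $J$, and $\T_J(t)$ for the subtree reached from $t$ along edges labeled by $J$. Forgetting the coordinates outside $J$ in the charts $s\in\T_J(t)$ defines a map $\pi:\X(B)\to\X(B_J^t)$. We denote the chambers of the target by $C^J_s$, $s\in\T_J(t)$.

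\begin{lem}\label{proj}
The map $\pi$ sends each chamber into a chamber.
\end{lem}

\begin{proof}
We have $\pi(C_t)=C_t^J$. Assume $\pi(C_u)\subset C_s^J$, let $u'$ be adjacent to $u$, and let $F$ be the common facet of $C_u$ and $C_{u'}$. We work in the chart $s$. Since $F$ spans a hyperplane, at most one coordinate $j\in J$ vanishes identically on $F$. Every other coordinate in $J$ is positive somewhere on $F$, hence nonnegative on $C_{u'}$. So $\pi(C_{u'})\subset C_s^J$, unless such a $j$ exists and $\theta_j^s\leq0$ on $C_{u'}$.

In that case, let $s'$ be the neighbor of $s$ in the direction $j$. The points of $F$ have the same coordinates in the charts $s$ and $s'$. Hence the coordinates in $J\setminus\{j\}$ are again nonnegative on $C_{u'}$, and now $\theta_j^{s'}\geq0$ as well. Thus $\pi(C_{u'})\subset C^J_{s'}$. The lemma follows by induction on the distance from $t$ to $u$.
\end{proof}

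\begin{cor}\label{hered}
If $B$ is tame, so is every $B_J^t$. If $B$ admits a reddening sequence, so does every $B_J^t$.
\end{cor}

\begin{proof}
Mutations in $J$ commute with restriction to $J$, which gives the first claim. For the second, $C_t^-$ is a chamber by Lemma~\ref{equal}(2). Its image under $\pi$ is the negative orthant, which is therefore a chamber by Lemmas~\ref{proj} and~\ref{equal}(1).
\end{proof}

\subsection{The star of a $g$-vector}

Fix $t\in\T$ and $k\in[n]$, and put $J=[n]\setminus\{k\}$. In this subsection we work in the chart $t$, so that $\pi$ is the projection $\R^n\to\R^J$. For $s\in\T_J(t)$ we have $g_{k,s}=g_{k,t}=e_k$, and the vectors $\pi(g_{i,s})$, $i\in J$, are the generators of $C_s^J$. We set
$$\St(k,t)=\bigcup_{s\in\T_J(t)}C_s.$$

\begin{lem}\label{star}
\begin{enumerate}[\rm(1)]
\item Every chamber containing $g_{k,t}$ equals $C_s$ for some $s\in\T_J(t)$.
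\item There is a closed convex cone $D\subset\{\theta_k\geq0\}$ containing $e_k$ such that
$$\St(k,t)=D\cap\pi^{-1}\big(\F(B_J^t)\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C_u$ contain $g_{k,t}$, and choose $s$ with $\pi(C_u)\subset C_s^J$. In the chart $s$ the point $g_{k,t}$ is $e_k$, so the $k$th coordinate is also nonnegative on $C_u$. Hence $C_u\subset C_s$, and equality holds by Lemma~\ref{equal}.

(2) For $s\in\T_J(t)$, let $\ell_s(\theta)$ be the coefficient of $g_{k,s}$ in the expansion of $\theta$ in the basis $(g_{i,s})_{i\in[n]}$. Define
$$D=\{\theta\mid\ell_s(\theta)\geq0\text{ for all }s\in\T_J(t)\}.$$
We have $\ell_t(\theta)=\theta_k$ and $\ell_s(e_k)=1$. If $\theta\in D$ and $\pi(\theta)\in C_s^J$, then all the coefficients of $\theta$ in the basis $(g_{i,s})$ are nonnegative, so $\theta\in C_s$.

For the reverse inclusion we must show that $\ell_s(g_{i,s'})\geq0$ for all $s,s'\in\T_J(t)$ and $i\in J$. Take principal coefficients at $t$, and regard $x_{k,t}=x_{k,s}$ as frozen. By the Laurent phenomenon,
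$$x_{i,s'}=\sum_{a\in\Z^n,\ a_k\geq0}p_a(y)\prod_j x_{j,s}^{a_j},\qquad p_a\in\Z[y_1,\ldots,y_n].$$
Expand all cluster variables in the cluster $t$ and set $y=0$. By Theorem~\ref{known}(1), each of them becomes the Laurent monomial whose exponent is its $g$-vector. Therefore $g_{i,s'}=\sum_ja_jg_{j,s}$ for some $a$ with $a_k\geq0$.
\end{proof}

\subsection{The limit set}

\begin{deftn}
The \emph{limit set} $\Lambda(B)\subset\X(B)$ consists of the limits of convergent sequences
$$\theta_m=\sum_ia_{i,m}\,g_{i,t_m}\in C_{t_m}\qquad\text{such that}\qquad\lim_{m\to\infty}\max_ia_{i,m}=0.$$
\end{deftn}

The $a_{i,m}$ are the coordinates of $\theta_m$ in the chart $t_m$, so $\Lambda(B)$ does not depend on any choice of chart. It is reduced to $0$ in finite type. We will repeatedly use the following observation: \emph{a linear form, or a seminorm, in a given chart which is bounded on the set of all $g$-vectors vanishes on} $\Lambda(B)$.

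\begin{lem}\label{extract}
Let $\theta\in\overline{\F(B)}\setminus\Lambda(B)$. There exist $t$, $k$ and $\varepsilon>0$ such that, with the notation of Lemma~\ref{star},
$$\theta^t-\varepsilon e_k\in D\qquad\text{and}\qquad\pi(\theta^t)\in\overline{\F(B_J^t)}.$$
\end{lem}

\begin{proof}
Write $\theta$ as the limit of points $\theta_m=\sum_ia_{i,m}g_{i,t_m}\in C_{t_m}$. Since $\theta\notin\Lambda(B)$, after passing to a subsequence there are an index $k$ and $\varepsilon>0$ with $a_{k,m}\geq\varepsilon$ for all $m$. By \eqref{norm}, the integer vectors $g_{k,t_m}$ are bounded in a fixed chart. So we may assume that they are all equal to the same $g_{k,t}$. Lemma~\ref{star}(1) gives $C_{t_m}\subset\St(k,t)$. Hence $\theta_m^t-\varepsilon e_k\in\St(k,t)$, and we conclude by Lemma~\ref{star}(2).
\end{proof}

\section{The limit set of a tame matrix}\label{limit}

The aim of this section is to prove the following statement.

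\begin{prop}\label{thin}
Let $B$ be connected and tame. In a suitable chart, $\Lambda(B)$ is contained either in a rational hyperplane, or in a finite union of rational subspaces of codimension at least two.
\end{prop}

In order to use unfoldings, we show that each matrix of Theorem~\ref{classif}(1) has one of two more precise properties.
\begin{enumerate}
\item[(P)] In every chart, $\Lambda(B)$ is annihilated by a nonzero linear form with nonnegative integer coefficients.
\item[(Q)] In every chart, $\Lambda(B)$ lies in a finite union of rational subspaces of dimension at most two.
\end{enumerate}

\subsection{Surfaces}

\begin{lem}\label{surf}
A matrix coming from a triangulated marked surface satisfies {\rm(P)}.
\end{lem}

\begin{proof}
Every matrix of the mutation class is the signed adjacency matrix of an ideal triangulation $T$ \cite{FST}. For a suitable orientation of the surface, shear coordinates of laminations transform according to \eqref{trop} \cite[Theorem 13.5]{FT}. Moreover, the elementary lamination of an arc of a tagged triangulation has a standard basis vector as its shear coordinates with respect to that triangulation \cite[Section 17]{FT}. Hence, in the chart of $T$, each $g_{i,t}$ is the vector of shear coordinates of a single simple curve $L$. Each end of $L$ lies on the boundary or spirals into a puncture.

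Orient $L$ and put it in minimal position. In each triangle that it traverses, it cuts off a corner on its left or on its right. To each crossing of $L$ with an arc of $T$, assign $0$ if the corners before and after the crossing are on the same side, $+1$ for a change from left to right, and $-1$ for a change from right to left. The side is eventually constant along a spiralling end. So the sum over all crossings is finite and telescopes to $0$ or $\pm1$.

Call an arc a radius if it is the inner side of a self-folded triangle. If an arc is not a radius, its shear coordinate is the sum of the numbers assigned to its crossings, up to a global sign convention. A crossing with a radius is assigned $0$, with at most one exception for each end of $L$, which occurs when that end starts to spiral into the enclosed puncture. Thus the sum of the coordinates indexed by the arcs that are not radii has absolute value at most $3$ on every $g$-vector. This nonzero linear form vanishes on $\Lambda(B)$.
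\end{proof}

\subsection{Corank one, and the types $X_6$ and $X_7$}

\begin{lem}\label{corank}
Let $B$ be tame of corank one, and let $h$ be a primitive integer row vector with $hB^s=0$. For every $t$, the row vector $h^t=(h(g^s_{i,t}))_{i\in[n]}$ is primitive and satisfies $h^tB^t=0$. Consequently $h$ is bounded on the $g$-vectors.
\end{lem}

\begin{proof}
Take principal coefficients at $s$, and compose the $\Z^n$-grading of \cite[Section 6]{FZ4} with $h$. The degree of $y_j$ becomes $0$ because $hB^s=0$, and the degree of $x_{i,t}$ becomes $h^t_i$. The homogeneity of the exchange relations at $t$ then reads $h^tB^t=0$. Primitivity follows from Theorem~\ref{known}(2). Mutation preserves the rank, so $B^t$ determines $h^t$ up to sign. Finally, there are only finitely many matrices $B^t$.
\end{proof}

The quiver $X_7$ has vertices $c$ and $a_i,b_i$ $(i=1,2,3)$, with arrows $c\to a_i$, $a_i\rightrightarrows b_i$ and $b_i\to c$. It is isomorphic to its opposite, and $X_6$ is obtained from it by deleting $a_3$. Up to isomorphism, the mutation class of $X_7$ contains exactly one other quiver \cite{DO}. It is the mutation at $c$, whose arrows are $a_i\to c$, $c\to b_i$, $a_i\to b_i$, and $b_i\to a_j$ for $j\neq i$. The kernel of the first matrix is spanned by the vector equal to $2$ at $c$ and to $1$ elsewhere. The kernel of the second is spanned by $(1,\ldots,1)$. Such positive kernel vectors were already used by Seven \cite{Se}.

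\begin{lem}\label{X}
In type $X_7$, let $h$ be the positive primitive kernel vector of a given chart. Then $h(g_{i,t})\in\{1,2\}$ for all $i,t$. The types $X_6$ and $X_7$ satisfy {\rm(P)}.
\end{lem}

\begin{proof}
By Lemma~\ref{corank}, $h^t$ is, up to sign, the positive primitive kernel vector of $B^t$. For adjacent $t,t'$, the vectors $h^t$ and $h^{t'}$ have six entries in common. So the sign is always positive. This proves the assertions about $X_7$.

A matrix $B$ of type $X_6$ has the form $\hat B_J$, where $\hat B$ has type $X_7$ and $J=[7]\setminus\{k\}$. Let $h$ be the positive primitive kernel vector of $\hat B$, and let $h_J$ be its restriction to $J$. Every $g$-vector of $B$ is of the form $\pi(g)$, where $g$ is a $g$-vector of $\hat B$ with $g_k\geq0$, by Lemma~\ref{star}(2). Hence $h_J(\pi(g))\leq h(g)\leq2$. The same argument applied to $-\hat B$ shows that $h_J\leq2$ on the $g$-vectors of $-B$. Now $B$ admits a reddening sequence \cite{Mi}. By Lemma~\ref{equal}(2), the $g$-vectors of $B$ are therefore the negatives of those of $-B$. Thus $|h_J|\leq2$ on all of them.
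\end{proof}

\subsection{Affine and tubular types}

\begin{lem}\label{tub}
The types $E_m$, $\widetilde E_m$ and $E_m^{(1,1)}$ $(m=6,7,8)$ satisfy {\rm(Q)}.
\end{lem}

\begin{proof}
In type $E_m$ the limit set is $\{0\}$. In type $\widetilde E_m$, choose an acyclic chart. The $g$-vectors of the non-initial cluster variables are the images of the real Schur roots under an automorphism $E$ of $\Z^n$, given by the Euler form \cite{CK,DWZ}. Real roots stay at bounded distance from the line spanned by the null root $\delta$. Hence $\Lambda(B)\subset\R E(\delta)$. In any other chart, this line becomes a union of two rational rays.

In type $E_m^{(1,1)}$, let $\Hh$ be the category of coherent sheaves on a weighted projective line of weight type $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$ respectively. Let $\mathcal C=D^b(\Hh)/\tau^{-1}[1]$ be its cluster category. We use the following facts.
\begin{enumerate}
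\item[(T1)] The cluster-tilting objects of $\mathcal C$ are the tilting sheaves, and their exchange matrices run over the mutation class of $B$ \cite{BKL,BG}. This class is stable under $B\mapsto-B$, so sign conventions are immaterial. In the chart given by a tilting sheaf $T=\bigoplus_iT_i$, the generators of any chamber are the indices of the indecomposable summands of some tilting sheaf \cite{DK}. Here $\ind X=[T']-[T'']\in\Z^n$ for a triangle $T''\to T'\to X\to T''[1]$ of $\mathcal C$ with $T',T''\in\operatorname{add}T$.
\item[(T2)] The Euler form satisfies $\langle v,v\rangle\geq0$ on $K_0(\Hh)\otimes\R$, and $\langle X,X\rangle=1$ for rigid indecomposable $X$. The vectors with $\langle v,v\rangle=0$ form a rational plane $R$. The Euler form is alternating and nondegenerate on $R$, and rank and degree are coordinates on $R$ \cite{GL,LM}.
\item[(T3)] Indecomposable sheaves are semistable, with slopes in $\Q\cup\{\infty\}$ preserved by $\tau$. If $X$ has smaller slope than $Y$, then $\Hom(Y,X)=0=\Ext^1(X,Y)$. Each slope carries finitely many rigid indecomposable sheaves \cite{GL,LM}.
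\item[(T4)] For $q\in\Q$, let $\Hh_q$ be the additive subcategory of $D^b(\Hh)$ generated by the indecomposable sheaves of slope $\leq q$ and by the objects $Y[-1]$, with $Y$ indecomposable of slope $>q$. There is an autoequivalence of $D^b(\Hh)$ taking $\Hh_q$ onto $\Hh$ \cite{LM}.
\end{enumerate}

Fix $T$. Let $\Sigma\subset\mathbb P^1(\R)$ be the finite set consisting of $\infty$ and of the slopes of the $T_i$. Its complement is a finite union of open intervals. For such an interval $I$, put $T_i^I=T_i$ if the slope of $T_i$ lies to the left of $I$, and $T_i^I=\tau T_i[-1]$ otherwise. Then $T_i^I\simeq T_i$ in $\mathcal C$. For $q\in I\cap\Q$, the object $T^I=\bigoplus_iT_i^I$ lies in $\Hh_q$, so it is a tilting object of $\Hh_q$ by (T1) and (T4). Let $A_I:K_0(\Hh)\to\Z^n$ be the isomorphism sending $[T_i^I]$ to $e_i$.

Let $X$ be a rigid indecomposable sheaf of slope $q\in I$. Then $\Hom(T^I,X[1])=0$ in $D^b(\Hh)$, by (T3) and because $\Hh$ is hereditary. So $X$ is generated by $T^I$ in the hereditary category $\Hh_q$, and there is an exact sequence $0\to T''\to T'\to X\to0$ in $\Hh_q$ with $T',T''\in\operatorname{add}T^I$. It follows that
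\begin{equation}\label{index}
\ind X=A_I[X].
\end{equation}

Now let $\theta=\lim_r\sum_ia_{i,r}\ind X_{i,r}$ be a point of $\Lambda(B)$, where $\bigoplus_iX_{i,r}$ is a tilting sheaf and $a_{i,r}\to0$. By \eqref{norm}, we may assume that each term $a_{i,r}\ind X_{i,r}$ has a limit $\eta_i$. We discard the indices with $\eta_i=0$. For the others, $\|\ind X_{i,r}\|\to\infty$. By (T3), we may then assume that the slope of $X_{i,r}$ lies in an interval $I_i$ independent of $r$. By \eqref{index}, $a_{i,r}[X_{i,r}]$ converges to $v_i=A_{I_i}^{-1}\eta_i\neq0$. Moreover $\langle v_i,v_i\rangle=\lim_r a_{i,r}^2=0$, so $v_i\in R$.

For each $r$, either $X_{i,r}$ and $X_{j,r}$ have the same slope, or one of $\langle X_{i,r},X_{j,r}\rangle$ and $\langle X_{j,r},X_{i,r}\rangle$ vanishes, by (T3) and rigidity. Passing to the limit and using (T2), we see that $v_i$ and $v_j$ are proportional. So all the $v_i$ lie on one line $L_q\subset R$, whose slope $q$ belongs to the closure of every $I_i$. If $q\notin\Sigma$, then all the $I_i$ are the same interval $I$, and $\theta\in A_I(R)$. If $q\in\Sigma$, then $\theta\in A_I(L_q)+A_{I'}(L_q)$, where $I$ and $I'$ are the two intervals adjacent to $q$. These subspaces are rational, of dimension at most two, and finite in number.
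\end{proof}

\subsection{Proof of Proposition~\ref{thin}}

Suppose that two connected matrices $B$ and $B'$ have the same diagram. Both are conjugate, by positive diagonal matrices, to the real matrix $\big(\operatorname{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}\big)$. Hence $B'=MBM^{-1}$ for a positive diagonal matrix $M$, which can be chosen rational by connectedness. The map $(\theta^t)\mapsto(M\theta^t)$ respects \eqref{trop} and sends $\Lambda(B)$ onto $\Lambda(B')$. So the statement depends only on the diagram.

If $n\leq2$, then either $B$ is of finite type, or its diagram is that of the Kronecker quiver, which comes from an annulus and is covered by Lemma~\ref{surf}. If $n=3$, then $B$ has corank one and Lemma~\ref{corank} applies.

Let $n\geq4$. By Theorem~\ref{classif}(2), we may assume that $B$ has an unfolding $\hat B$ with finite mutation class. As $B$ is connected, the condition on row sums shows that each connected component of $\hat B$ meets every $E_i$ and is itself an unfolding of $B$. So we may take $\hat B$ connected. It then satisfies (P) or (Q), by Theorem~\ref{classif}(1) and Lemmas~\ref{surf}, \ref{X} and~\ref{tub}.

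Define an injective linear map $\iota$ on $\R^n$ by $\iota(\theta)_a=\theta_i$ for $a\in E_i$. For $a\in E_i$ we have $\sum_{c\in E_k}[\pm\hat b_{ac}]_+=[\pm b_{ik}]_+$, and the diagonal blocks of $\hat B$ vanish. Therefore $\iota$ intertwines the transformation \eqref{trop} in the direction $k$ with the product of the transformations in the directions $c\in E_k$. The same holds after any sequence of mutations. Since $\iota$ preserves nonnegative vectors and the largest coordinate, we get $\iota(\Lambda(B))\subset\Lambda(\hat B)$.

In case (P), the linear form composed with $\iota$ is nonzero, because its coefficients are nonnegative. In case (Q), $\Lambda(B)$ lies in finitely many rational subspaces of dimension at most $2\leq n-2$. \qed

\section{The volume of the $g$-vector fan}\label{volume}

We now prove the second theorem of the introduction. We begin with the wild case, which is known (see \cite{PY,Y2}); the argument is recalled for completeness.

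\begin{prop}\label{wild}
If $B$ is wild, then the complement of $\F(B)$ contains a nonempty open cone.
\end{prop}

\begin{proof}
Choose $t,i,j$ with $b_{ij}^t=b>0$, $b^t_{ji}=-c$ and $bc\geq5$. Put $J=\{i,j\}$. In the chart $t$ of $\X(B_J^t)$, consider the nonempty open cone
$$U=\{\theta_i<0<\theta_j,\quad c\theta_i^2+bc\,\theta_i\theta_j+b\theta_j^2<0\}.$$
On $U$, the two transformations \eqref{trop} send $(\theta_i,\theta_j)$ to $(-\theta_i,\theta_j+c\theta_i)$ and to $(\theta_i+b\theta_j,-\theta_j)$. Both preserve the quadratic form, whose negativity forces the two coordinates to have opposite signs. So the image satisfies the same conditions with $(i,b)$ and $(j,c)$ exchanged, and the mutated matrix has $b_{ji}=c$ and $b_{ij}=-b$. By induction, a point of $U$ has a negative coordinate in every chart. Hence $U$ is disjoint from $\F(B_J^t)$. By Lemma~\ref{proj}, $\pi^{-1}(U)$ is disjoint from $\F(B)$.
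\end{proof}

\begin{prop}\label{closed}
If $B$ is tame, then every generic point of $\overline{\F(B)}$ belongs to $\F(B)$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The set $\F(B)$ is the product of the corresponding sets for the connected components of $B$, so we may assume that $B$ is connected. A generic point $\theta$ of $\overline{\F(B)}$ is not in $\Lambda(B)$, by Proposition~\ref{thin}. Take $t$, $k$ and $D$ as in Lemma~\ref{extract}. Then $\theta^t\in D$, and $\pi(\theta^t)$ is a generic point of $\overline{\F(B_J^t)}$. By induction it lies in $\F(B_J^t)$. Lemma~\ref{star}(2) now gives $\theta\in\St(k,t)$.
\end{proof}

\begin{prop}\label{open}
Assume that $\F(B_J^t)$ is dense for every $t$ and every $J$ of cardinality $n-1$. Then the boundary of $\overline{\F(B)}$ is contained in $\Lambda(B)$.
\end{prop}

\begin{proof}
Let $\theta\in\overline{\F(B)}\setminus\Lambda(B)$, and take $t$, $k$, $\varepsilon$ and $D$ as in Lemma~\ref{extract}. We work in the chart $t$. The convex set $\pi(D)$ contains the dense set $\F(B_J^t)$, so it is all of $\R^J$. Moreover $D$ is closed, stable under addition of $\R_{\geq0}e_k$, and contained in $\{\theta_k\geq0\}$. It is therefore the epigraph of a finite convex function $\psi:\R^J\to\R$, and such a function is continuous. Since $\theta_k\geq\psi(\pi(\theta))+\varepsilon$, the point $\theta$ lies in the open set $\{\eta\mid\eta_k>\psi(\pi(\eta))\}$. By Lemma~\ref{star}(2), $\St(k,t)$ is dense in this open set. Hence $\theta$ is an interior point of $\overline{\F(B)}$.
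\end{proof}

\begin{thm}\label{thmfan}
For a skew-symmetrizable matrix $B$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $B$ is tame and admits a reddening sequence;
\item $\F(B)$ is dense;
\item the complement of $\F(B)$ has measure zero;
\item $\F(B)$ contains every generic point.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). Assume (ii). Then $B$ is tame by Proposition~\ref{wild}. Some chamber meets the interior of $C_{t_0}^-$, hence equals $C_{t_0}^-$ by Lemma~\ref{equal}. This gives (i). By Proposition~\ref{closed}, (i) and (ii) together imply (iv).

It remains to prove (i)$\Rightarrow$(ii), which we do by induction on $n$. By Corollary~\ref{hered}, we may assume that $B$ is connected and that the hypothesis of Proposition~\ref{open} holds. Choose a chart as in Proposition~\ref{thin}, and let $Z\supset\Lambda(B)$ be the hyperplane or the union of subspaces given there. By Proposition~\ref{open}, each connected component of $\R^n\setminus Z$ is either contained in $\overline{\F(B)}$ or disjoint from it. Now $\R^n\setminus Z$ is either connected or a union of two open half-spaces. So each component meets the positive or the negative orthant. Both orthants are chambers by Lemma~\ref{equal}(2). Hence $\overline{\F(B)}=\R^n$.
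\end{proof}

The next statement contains both parts of the conjecture made in the introduction of \cite{PY}.

\begin{cor}\label{corX}
In type $X_6$, the set $\F(B)$ contains every generic point; in particular it is dense. In type $X_7$, let $h$ be the positive primitive kernel vector of $B$. Then $\overline{\F(B)}=\{h\geq0\}$, and every generic point of this half-space lies in $\F(B)$.
\end{cor}

\begin{proof}
Type $X_6$ is tame and admits a reddening sequence, so Theorem~\ref{thmfan} applies.

In type $X_7$, Lemma~\ref{X} gives $\F(B)\subset\{h\geq0\}$ and $\Lambda(B)\subset\{h=0\}$. The only closed once-punctured surface having a triangulation with at most six arcs is the torus, whose quiver is a triangle of double arrows. This is not a subquiver of either quiver of type $X_7$. By Mills' theorem, all the matrices $B_J^t$ with $|J|=6$ therefore admit reddening sequences. Their fans are dense by Theorem~\ref{thmfan}. By Proposition~\ref{open}, the connected set $\{h>0\}$, which meets $C_{t_0}$, is contained in $\overline{\F(B)}$. The last claim follows from Proposition~\ref{closed}.
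\end{proof}

\section{Colored hook formulas}\label{hooksection}

We return to the notation of Section~\ref{remindAw}. We first compare the Newton-Okounkov simplices of $\Aw$ with the chambers of $B_w$, and then deduce the main theorem.

\subsection{The simplices $\Delta_\s$}

For a seed $\s$ with cluster $(x_1^\s,\ldots,x_N^\s)$, let $K_\s\subset\R^N$ be the cone spanned by the vectors $\Psi(x_j^\s)$. Let $C_\s$ be the corresponding chamber of $B_w$, in the initial chart. With $H=\{c\in\R^N\mid\sum_k\hgt(\beta_k)c_k=1\}$, the simplices of \cite{Ca} are
$$\Delta(\Aw)=\R^N_{\geq0}\cap H,\qquad\Delta_\s=K_\s\cap H.$$
We take these formulas as definitions for general $\mathfrak g$. Consider the surjective linear map
$$\rho:\R^N\to\R^{J_{ex}},\qquad\rho(c)_k=c_k-c_{k_+}.$$

\begin{prop}\label{cones}
\begin{enumerate}[\rm(1)]
\item The image under $\rho\circ\Psi$ of an unfrozen cluster variable is its $g$-vector. For each seed $\s$, the vectors $\Psi(x_j^\s)$ form a basis of $\Z^N$.
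\item For each seed $\s$ one has $K_\s=\R^N_{\geq0}\cap\rho^{-1}(C_\s)$.
\item The matrix $B_w$ admits a reddening sequence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Theorem~\ref{thmAw}, $\rho\Psi(x_k)=e_k$ for $k\in J_{ex}$, and the valuations of the frozen variables form a basis of $\Z^N\cap\ker\rho$. For $k\in J_{ex}$, put $\hat y_k=\prod_jx_j^{b_{jk}}$. By \eqref{matrix}, the last nonzero entry of the $k$th column is $b_{k_+,k}=-1$. Hence $\Psi(\hat y_k)<0$. By the separation formula \cite[Corollary 6.3]{FZ4}, an unfrozen cluster variable with $g$-vector $g$ and $F$-polynomial $F$ is the product of $F(\hat y)\prod_{k\in J_{ex}}x_k^{g_k}$ with a Laurent monomial in the frozen variables. Since $F$ has constant term $1$, we have $\Psi(F(\hat y))=0$. This proves the first claim. The second follows from Theorem~\ref{known}(2).

(2) The inclusion $\subset$ holds by (1), because cluster variables are polynomials in the $z_k$. Conversely, each $z_k$ belongs to the cluster algebra. It is thus a Laurent polynomial in the $x_j^\s$ in which no frozen variable has a negative exponent. By (1), distinct Laurent monomials in the $x_j^\s$ have distinct valuations, so $e_k=\Psi(z_k)$ is the valuation of one of the monomials that occur. Hence the frozen coordinates of $e_k$ in the basis $(\Psi(x_j^\s))_j$ are nonnegative. By linearity, the same holds for every $c\in\R^N_{\geq0}$. The unfrozen coordinates of $c$ are the coordinates of $\rho(c)$ in the basis of $g$-vectors of $\s$, and they are nonnegative if $\rho(c)\in C_\s$.

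(3) For $k\in J_{ex}$ we have $\rho\Psi(x^\circ_{k_+})=-e_k$. So the chamber of the cluster $(x_j^\circ)$ is the negative orthant.
\end{proof}

By Theorem~\ref{known}(3), distinct seeds have distinct chambers, so the cones $K_\s$ have disjoint interiors. For the same reason, and by Proposition~\ref{cones}(1), $\Psi$ is a bijection from the set of cluster monomials onto the set of lattice points of $\bigcup_\s K_\s$. This extends \cite[Proposition 5.3]{Ca}.

\subsection{The main theorem}

Let $\Omega_w=\{c\in\R_{\geq0}^N\mid\rho(c)\notin\F(B_w)\}$. By Proposition~\ref{cones}(2), this is the part of the orthant that is not covered by the cones $K_\s$.

\begin{thm}\label{thmhook}
Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra and $w$ an element of its Weyl group. If all the $\alpha_i$ have positive real parts, then
\begin{equation}\label{defect}
\prod_{\beta\in\Phi_+^w}\frac1\beta=\sum_\s\ \prod_{j=1}^N\frac1{\beta_j^\s}+\int_{\Omega_w}e^{-(\beta_1c_1+\cdots+\beta_Nc_N)}\,dc,
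\end{equation}
and the series converges absolutely. Moreover, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $B_w$ is tame;
\item Equation \eqref{hook} holds whenever all the $\alpha_i$ have positive real parts;
\item Equation \eqref{hook} holds at one point with all $\alpha_i>0$;
\item $\bigcup_\s\Delta_\s$ is dense in $\Delta(\Aw)$;
\item the number of cluster monomials of degree at most $d$, divided by $\dim(\Aw)_{\leq d}$, tends to $1$ as $d\to\infty$.
\end{enumerate}
When they hold, $\bigcup_\s\Delta_\s$ contains every point of $\Delta(\Aw)$ whose coordinates are linearly independent over $\Q$.
\end{thm}

\begin{proof}
The first step is the computation of \cite[Lemma 6.4]{Ca}. Cluster variables are homogeneous, so $\beta_j^\s=\sum_k\Psi(x_j^\s)_k\,\beta_k$. The vectors $\Psi(x_j^\s)$ form a basis of $\Z^N$, hence
$$\int_{K_\s}e^{-\sum_k\beta_kc_k}\,dc=\prod_j\frac1{\beta_j^\s},\qquad\text{while}\qquad\int_{\R_{\geq0}^N}e^{-\sum_k\beta_kc_k}\,dc=\prod_k\frac1{\beta_k}.$$
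The integrand is absolutely integrable on the orthant. Up to a null set, the orthant is the disjoint union of $\Omega_w$ and of the countably many cones $K_\s$. This gives \eqref{defect} and absolute convergence.

Assume that $B_w$ is tame. By Proposition~\ref{cones}(3) and Theorem~\ref{thmfan}, $\F(B_w)$ contains all generic points. If the coordinates of $c$ are linearly independent over $\Q$, then $\rho(c)$ is generic, so $c\notin\Omega_w$. Thus $\Omega_w$ lies in a countable union of linear hyperplanes. This proves (b), (c), (d) and the last assertion. For (e), consider the simplex
$$P=\Big\{c\in\R^N_{\geq0}\ \Big|\ \sum_k\hgt(\beta_k)c_k\leq1\Big\}.$$
The dimension of $(\Aw)_{\leq d}$ is the number of lattice points of $dP$. Given $\varepsilon>0$, finitely many cones $K_\s$ cover a proportion at least $1-\varepsilon$ of the volume of $P$. As $d\to\infty$, they contain the same proportion of the lattice points of $dP$ in the limit, and these points correspond to cluster monomials. Hence (e) holds.

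Assume that $B_w$ is wild. The vector $(1,\ldots,1)$ lies in $\ker\rho$, so $\rho$ maps $\R^N_{>0}$ onto $\R^{J_{ex}}$. By Proposition~\ref{wild}, $\Omega_w$ then contains a nonempty open cone. The integral in \eqref{defect} is therefore positive whenever all $\alpha_i>0$, so (b) and (c) fail. This open cone meets $\Delta(\Aw)$ in a nonempty open subset, and it contains a positive proportion of the lattice points of $dP$ as $d\to\infty$. So (d) and (e) fail as well.
\end{proof}

For symmetric $\mathfrak g$, and quiver Hecke algebras over a field of characteristic zero, the simple objects of $\mathcal C_w$ up to grading shift give a homogeneous basis of $\Aw$. This basis contains the cluster monomials \cite{KKKO}. Condition (e) then takes the following form.

\begin{cor}
Let $\mathfrak g$ be symmetric. Among the simple objects of $\mathcal C_w$ of height at most $d$, the proportion of cluster monomials tends to $1$ if and only if $B_w$ is tame.
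\end{cor}

\subsection{Examples}

\begin{ex}
Let $w$ be the longest element in type $A_n$. There are finitely many seeds exactly when $n\leq4$. For $n=5$ the cluster type is $E_8^{(1,1)}$, and for $n\geq6$ it is wild (see \cite{FST}). Thus \eqref{hook} holds if and only if $n\leq5$.
\end{ex}

\begin{ex}
Let $\mathfrak g=\mathfrak{sl}_{k+l}$ with $k,l\geq2$, and let $w$ be the Grassmannian permutation of the $k\times l$ rectangle. This element is dominant minuscule, and the heights of the roots in $\Phi_+^w$ are the hook lengths of the rectangle. The matrix $B_w$ has the cluster type of the Grassmannian $Gr(k,k+l)$. It is of finite type if and only if $(k-2)(l-2)<4$, and tame if and only if $(k-2)(l-2)\leq4$ \cite{Sc,FST}. In particular, dominant minuscule elements need not have finitely many seeds, contrary to \cite[Conjecture 6.8]{Ca}.

For the rectangles $4\times4$ and $3\times6$, Theorem~\ref{thmhook} expresses the number of standard Young tableaux as an infinite sum over seeds:
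$$\sum_\s\frac{16!}{\prod_j\hgt(\beta_j^\s)}=24024,\qquad\sum_\s\frac{18!}{\prod_j\hgt(\beta_j^\s)}=87516.$$
For the rectangle $3\times7$, Nakada's formula holds but \eqref{hook} fails.
\end{ex}

\begin{ex}\label{exrank2}
Let $\mathfrak g$ have rank two with $a_{12}=a_{21}=-m$, where $m\geq2$, and let $w=s_1s_2s_1s_2$. Then $\rho(c)=(c_1-c_3,c_2-c_4)$, and the frozen variables have weights $\beta_1+\beta_3=m\beta_2$ and $\beta_2+\beta_4=m\beta_3$. By the standard description of rank two fans (see \cite{Re}), the nonzero points outside $\F(B_w)$ are the $(u,-v)$ with $u,v>0$ and $u^2-muv+v^2\leq0$. Hence $\Omega_w$ consists of the vectors
$$ue_1+ve_4+r(e_1+e_3)+r'(e_2+e_4),\qquad r,r'\geq0,$$
where $(u,v)\neq0$ lies in the cone spanned by $(1,\lambda)$ and $(\lambda,1)$, with $\lambda=\frac12(m+\sqrt{m^2-4})$. Evaluating the integral in \eqref{defect} gives
$$\sum_\s\ \prod_{j=1}^4\frac1{\beta_j^\s}=\frac1{\beta_1\beta_2\beta_3\beta_4}-\frac{\sqrt{m^2-4}}{m^2\beta_2\beta_3\,(\beta_1^2+m\beta_1\beta_4+\beta_4^2)}.$$
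For $m\geq3$, this number is irrational whenever $\alpha_1$ and $\alpha_2$ are positive integers. For $m=2$ the second term vanishes, and at $\alpha_1=\alpha_2=1$ Equation \eqref{hook} reads
$$\frac1{1\cdot3\cdot5\cdot7}=\frac1{6\cdot10}\bigg(\frac1{1\cdot3}+\frac1{3\cdot5}+\frac1{5\cdot7}+\sum_{p\geq0}\frac1{(8p+1)(8p+9)}+\sum_{p\geq0}\frac1{(8p+7)(8p+15)}\bigg).$$
\end{ex}

\end{document}
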